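\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\cF}{\mathcal{F}}

\title[Matching polytopes of even wheels]
{Matching polytopes of even wheels:\\ Generation in degree four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we study the toric ideal of the matching polytope of a wheel whose rim has even length $2n$. We prove that it is generated in degree at most four, and that it has exactly $\big(n^2(n^2-1)/12\big)^2$ minimal generators of degree four, which we write down. This settles the remaining case of a conjecture of Mori, Motomura, Ohsugi and Tsuchiya; wheels with an odd rim were treated by Kuroki and Ohsugi. Equivalently, for arbitrary edge multiplicities and any $k$, two proper $k$-edge-colorings of an even wheel are connected by recoloring at most four color classes at a time. We also determine exactly when three color classes suffice.
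\end{abstract}

\maketitle

\section{Introduction}

The \emph{matching polytope} of a finite simple graph $G$ is the convex hull of the incidence vectors of its matchings. The binomials in its toric ideal $I_G$ correspond to pairs of proper edge colorings of one multigraph supported on $G$. Let $\omega(G)$ be the least integer $q\ge2$ such that $I_G$ is generated in degree at most $q$. Then $\omega(G)$ is also the number of color classes that one must be allowed to modify at a time in order to pass between any two such colorings with the same set of colors. In particular, $\omega(G)=2$ means that Kempe changes always suffice.

For bipartite graphs one has $\omega(G)\le 3$. In the language of colorings this is due to Asratian and Mirumian \cite{AM}. In the language of toric ideals it was proved by Yamaguchi, Ogawa and Takemura \cite{YOT} for Birkhoff polytopes, and by Domokos and Jo\'o \cite{DJ} for flow polytopes. Mori, Motomura, Ohsugi and Tsuchiya \cite{MMOT} related the two points of view and went on to non-bipartite graphs. For the wheel $W_d$ with $d\ge4$ vertices, that is, a cycle of length $d-1$ together with a vertex adjacent to all its vertices, they conjectured that
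\begin{equation}\label{eq:conj}
\omega(W_d)=\begin{cases}2&\text{if $d$ is even},\\ 4&\text{if $d$ is odd}.\end{cases}
\end{equation}
Kuroki and Ohsugi \cite{KO} recently proved the case of even $d$. They also showed that $\omega$ is unbounded on planar graphs, so the other case cannot follow from a bound for all planar graphs.

In this work, we prove \eqref{eq:conj} for odd $d$. Our main result (Theorem \ref{thm:main}) states that $\omega(W_{2n+1})=4$ for all $n\ge2$, and it lists all the minimal generators of degree four. It rests on a statement about individual multigraphs (Theorem \ref{thm:fibers}): moves on three colors suffice unless every color class is a maximum matching containing a spoke, and in that case we give a complete invariant for such moves.

We split each coloring into two bipartite parts, according to the side of the rim on which the spokes end. This kind of splitting is known from the computation of the chromatic index of nearly bipartite multigraphs, see \cite{EP,Reed}. The bipartite theorem handles colorings with the same splitting, and our task is to pass from one splitting to another. We show that this can be done by shifts along the paths into which the unsaturated vertices cut the rim, or along the whole rim. The former need three colors and the latter four.

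\vspace{0.15cm}
The paper has the following structure. Section \ref{sec:prelim} fixes the notation and recalls the known results that we use. In Section \ref{sec:colorings}, we introduce splittings, connect them by shifts, and realize the shifts by recolorings. In Section \ref{sec:generators}, we deduce the main theorem and two consequences, for subgraphs of wheels and for suspensions of graphs of maximum degree two. Section \ref{sec:problems} contains some open problems.

\section{Notation and preliminaries}\label{sec:prelim}

Throughout, $\kk$ is a field and $G=(V,E)$ is a finite simple graph. A \emph{weight} on $G$ is a vector $w\in\ZZ_{\ge0}^E$. We write $|w|$ for the sum of its entries, and $\deg_w(v)$ for the sum of its entries on the edges at $v$. Sets of edges are identified with their incidence vectors, and inequalities between weights are coordinatewise. The empty set counts as a matching. The ideal $I_G$ is the kernel of
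\[
\kk[z_M \mid M \text{ a matching of } G]\longrightarrow \kk[t,\,t_e \mid e\in E],\qquad z_M\mapsto t\prod_{e\in M}t_e .
\]

\begin{definition}
The \emph{fiber} $\cF_k(w)$ is the set of multisets of $k$ matchings with sum $w$. Its elements are called \emph{colorings}. A \emph{$q$-move} replaces at most $q$ members of a coloring by the same number of matchings with the same sum. Two colorings are \emph{$q$-equivalent} if a sequence of $q$-moves joins them. A fiber is \emph{$q$-connected} if all its colorings are $q$-equivalent.
\end{definition}

The colorings in $\cF_k(w)$ correspond to the monomials of multidegree $(k,w)$. The next criterion is well known, see \cite{DS,MMOT}.

\begin{proposition}\label{prop:criterion}
Let $k\ge2$ and $\cF_k(w)\neq\emptyset$. The number of minimal generators of $I_G$ of multidegree $(k,w)$ is one less than the number of $(k-1)$-equivalence classes in $\cF_k(w)$. Moreover, for $q\ge2$, we have $\omega(G)\le q$ if and only if all fibers are $q$-connected.
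\end{proposition}

\begin{proof}
In multidegree $(k,w)$, the ideal $I_G$ is spanned by all differences of two monomials. The ideal generated by its elements of degree at most $q$ is spanned, in this multidegree, by the differences of two monomials related by a $q$-move. The dimension of the quotient is therefore one less than the number of $q$-equivalence classes. Both assertions follow.
\end{proof}

We need two results on bipartite graphs.

\begin{theorem}\label{thm:bipartite}
Let $G$ be bipartite.
\begin{enumerate}[(i)]
\item A weight $w$ with $\deg_w(v)\le k$ for all $v$ is a sum of $k$ matchings.
\item Every fiber of $G$ is $3$-connected.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is K\H{o}nig's edge coloring theorem \cite{Konig}. For (ii), see \cite{AM,DJ,YOT}, and \cite{MMOT} for the formulation in terms of matching polytopes.
\end{proof}

\begin{notation}
We fix $n\ge2$ and write $W=W_{2n+1}$. Its \emph{rim} is the cycle with vertices $v_i$ and edges $e_i=v_iv_{i+1}$, for $i\in\ZZ/2n\ZZ$, oriented by increasing index. Its \emph{hub} is $h$, and its \emph{spokes} are the edges $hv_i$. We set
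\begin{align*}
X&=\{v_i \mid i \text{ odd}\}, & P_0&=\{e_i \mid i \text{ odd}\},\\
Y&=\{v_i \mid i \text{ even}\}, & P_1&=\{e_i \mid i \text{ even}\}.
\end{align*}
Thus $P_0$ and $P_1$ are the two perfect matchings of the rim. The edges of $P_0$ go from $X$ to $Y$, and those of $P_1$ go from $Y$ to $X$. A spoke ending in $X$ is an \emph{$X$-spoke}, and $W_X$ is the spanning subgraph formed by the rim and the $X$-spokes. We define $Y$-spokes and $W_Y$ likewise. Both $W_X$ and $W_Y$ are bipartite.
\end{notation}

\section{Edge colorings of even wheels}\label{sec:colorings}

In this section, we fix $k\ge1$ and a weight $w$ on $W$ with $\cF_k(w)\ne\emptyset$. Let $a$ and $a'$ be the total weights of the $X$-spokes and of the $Y$-spokes, respectively, and put $b=k-a$. Since $a+a'=\deg_w(h)\le k$, we have $a'\le b$.

\subsection{Splittings and shifts}

\begin{definition}
A \emph{splitting} of $w$ is a pair $(f,g)$ of weights with $f+g=w$ such that
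\begin{enumerate}[(i)]
\item $f$ is supported on $W_X$ and all its degrees are at most $a$,
\item $g$ is supported on $W_Y$ and all its degrees are at most $b$.
\end{enumerate}
\end{definition}

Exactly $a$ members of a coloring $c\in\cF_k(w)$ contain an $X$-spoke. Their sum $f$ and the sum $g$ of the other $b$ members form a splitting, which we call \emph{the splitting of $c$}.

\begin{lemma}\label{lem:same}
Every splitting is the splitting of a coloring. Two colorings with the same splitting are $3$-equivalent.
\end{lemma}

\begin{proof}
Let $(f,g)$ be a splitting. As $\deg_f(h)=a$, in any expression of $f$ as a sum of $a$ matchings, each summand contains an $X$-spoke. Hence the colorings with splitting $(f,g)$ are exactly the unions of an element of $\cF_a(f)$ and an element of $\cF_b(g)$. Now apply Theorem \ref{thm:bipartite} to $W_X$ and $W_Y$.
\end{proof}

Given a splitting $(f,g)$ and a rim vertex $v$, we set
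\[
\alpha(v)=a-\deg_f(v),\qquad \beta(v)=b-\deg_g(v),\qquad
\tau(v)=\begin{cases}\alpha(v)&\text{if } v\in X,\\ \beta(v)&\text{if } v\in Y.\end{cases}
\]
The sum $\delta(v)=\alpha(v)+\beta(v)=k-\deg_w(v)$ does not depend on the splitting. The two degree conditions at $v$ amount to
\begin{equation}\label{eq:range}
0\le\tau(v)\le\delta(v).
\end{equation}
We extend these functions additively to sets of vertices. Each edge of $W_X$ has one end in $X$ and one in $Y\cup\{h\}$, so
$|f|=an-\alpha(X)=an-\alpha(Y)+a$.
In the same way, $|g|=bn-\beta(Y)=bn-\beta(X)+a'$. It follows that
\begin{equation}\label{eq:count}
\sum_v\tau(v)=kn-|w|,\qquad
\sum_v\big(\delta(v)-\tau(v)\big)=kn-|w|+a+a',
\end{equation}
where $v$ runs over the rim, and that
\begin{equation}\label{eq:sides}
\delta(X)=kn-|w|+a',\qquad \delta(Y)=kn-|w|+a.
\end{equation}

We call a rim vertex $v$ \emph{loose} if $\delta(v)>0$. If $|w|<kn$, then by \eqref{eq:sides} there are at least two loose vertices. They cut the rim into oriented paths, which we call \emph{arcs}. Thus an arc goes from a loose vertex to a different loose vertex, and its interior vertices are not loose. If $A$ is an arc or the whole rim, we put
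\[
\varepsilon_A=\sum_{e_i\in A}(-1)^ie_i=(P_1\cap A)-(P_0\cap A).
\]
We say that two splittings \emph{differ by a shift along $A$} if they are $(f,g)$ and $(f+\varepsilon_A,g-\varepsilon_A)$, in either order.

\begin{proposition}\label{prop:shifts}
Any two splittings of $w$ are joined by a sequence of splittings in which consecutive terms differ by
\begin{enumerate}[(i)]
\item a shift along the whole rim, if $|w|=kn$,
\item a shift along an arc, if $|w|<kn$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(f,g)\ne(f',g')$ be splittings, with associated functions $\tau$ and $\tau'$. They agree on the spokes. Put $D_i=(-1)^i\big(f'(e_i)-f(e_i)\big)$. For both parities of $i$, the definitions give
\begin{equation}\label{eq:diff}
\tau'(v_i)-\tau(v_i)=D_i-D_{i-1}.
\end{equation}

(i) By \eqref{eq:range} and \eqref{eq:count}, we have $\tau=\tau'=0$. So all the $D_i$ equal one integer $D$, and $f'=f+D(P_1-P_0)$. Splittings are the integer points of a convex set. Hence every integer between $0$ and $D$ gives a splitting as well.

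(ii) We use induction on $\sum_i|D_i|$. After interchanging the two splittings if necessary, $\mu=\max_iD_i$ is positive. At a vertex that is not loose, $\tau$ and $\tau'$ both vanish. So $D_i$ is constant on each arc, by \eqref{eq:diff}. Call an arc \emph{high} if this constant is $\mu$.

Let $A$ be a high arc, going from $u$ to $u'$. Each coordinate of $f+\varepsilon_A$ lies between those of $f$ and $f'$, so $0\le f+\varepsilon_A\le w$. Passing to $(f+\varepsilon_A,g-\varepsilon_A)$ raises $\tau(u)$ by one, lowers $\tau(u')$ by one, and keeps all other values of $\tau$. Therefore, if $\tau(u)<\delta(u)$ and $\tau(u')>0$, we obtain a splitting closer to $(f',g')$, and induction applies.

Suppose instead that every high arc has $\tau=\delta$ at its first vertex or $\tau=0$ at its last vertex. We distinguish two cases.

\vskip 1mm
\noindent\underline{Case 1:} some high arc has $\tau(u')=0$ at its last vertex $u'$. Then $\tau'(u')\ge\tau(u')$, so the next arc is high by \eqref{eq:diff}. At its first vertex we have $\tau(u')=0<\delta(u')$. Hence $\tau$ vanishes at its last vertex. Going around the rim, we find that $\tau=0$ everywhere. This contradicts the first equation in \eqref{eq:count}.

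\vskip 1mm
\noindent\underline{Case 2:} some high arc has $\tau(u)=\delta(u)$ at its first vertex $u$. Then $\tau'(u)\le\tau(u)$, so the preceding arc is high. At its last vertex we have $\tau(u)>0$. Hence $\tau=\delta$ at its first vertex. Going backwards around the rim, we find that $\tau=\delta$ everywhere. This contradicts the second equation in \eqref{eq:count}.
\end{proof}

\subsection{Realizing a shift with few colors}

We start with arcs. The point is that a single matching on each side of the splitting carries the whole shift, except for one possible conflict at the first vertex.

\begin{proposition}\label{prop:arc}
Let $c$ be a coloring with splitting $(f,g)$, and let $A$ be an arc such that $(f+\varepsilon_A,g-\varepsilon_A)$ is a splitting. Then one $3$-move transforms $c$ into a coloring with splitting $(f+\varepsilon_A,g-\varepsilon_A)$.
\end{proposition}

\begin{proof}
Let $A$ go from $u$ to $u'$. Write $f=M_1+\dots+M_a$ and $g=N_1+\dots+N_b$, where the $M_j$ and $N_j$ are the members of $c$.

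\vskip 1mm
\noindent\textbf{Claim.} There are $M\in\{M_1,\dots,M_a\}$ and $N\in\{N_1,\dots,N_b\}$ such that
\begin{enumerate}[(a)]
\item $M\cap A=P_0\cap A$, and $M$ misses $u'$ if $u'\in X$,
\item $N\cap A=P_1\cap A$, and $N$ misses $u'$ if $u'\in Y$.
\end{enumerate}

If $u'\in X$, the last edge of $A$ is in $P_1$, and the shift raises $\deg_f(u')$. So $\deg_f(u')<a$, and we choose $M$ missing $u'$. If $u'\in Y$, the last edge of $A$ is in $P_0$, and the shift lowers its weight in $f$. So we can choose $M$ containing this edge. In both cases, $M$ agrees with $P_0$ on the last edge of $A$.

We now walk backwards along $A$. Suppose that $v_i$ is an interior vertex of $A$ and that $M$ agrees with $P_0$ on $e_i$. If $i$ is odd, then $e_i\in M$, and so $e_{i-1}\notin M$. If $i$ is even, then $e_i\notin M$. As $v_i$ is not loose, $\deg_f(v_i)=a$, so $M$ covers $v_i$. Since $M$ has no $Y$-spoke, it contains $e_{i-1}$. Thus $M$ agrees with $P_0$ on $e_{i-1}$, which proves (a). The proof of (b) is the same, with $X,P_0,f,a$ interchanged with $Y,P_1,g,b$.

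\vskip 1mm
By the Claim, $M+\varepsilon_A$ is a set of edges of $W_X$, and $N-\varepsilon_A$ is a set of edges of $W_Y$. Both have degree at most one at every vertex other than $u$.

Assume that $u\in Y$. The first edge of $A$ is then in $P_1$, so $N-\varepsilon_A$ misses $u$ and is a matching. If $M$ misses $u$, then $M+\varepsilon_A$ is a matching too, and a $2$-move suffices. Otherwise, note that $\deg_f(u)<a$, because the shift raises this degree. So another member $M'$ among the $M_j$ misses $u$. The weight $M+\varepsilon_A+M'$ is supported on $W_X$ and has all degrees at most two. By Theorem \ref{thm:bipartite}(i), it is a sum of two matchings. We replace $M,M',N$ by these two matchings and $N-\varepsilon_A$.

If $u\in X$, then $M+\varepsilon_A$ is a matching. We repair $N-\varepsilon_A$ in the same way, using one of the $N_j$ that misses $u$.
\end{proof}

For the whole rim, we treat the two sides of the splitting separately.

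\begin{lemma}\label{lem:rim}
Let $r$ be a weight supported on $W_X$ or on $W_Y$, with all degrees at most $m$. Assume that $P_i\le r$ for some $i\in\{0,1\}$, and put $r'=r-P_i+P_{1-i}$.
\begin{enumerate}[(i)]
\item If $\deg_r(h)<m$, there are colorings in $\cF_m(r)$ and $\cF_m(r')$ that share $m-1$ members.
\item If $\deg_r(h)=m$, then $m\ge2$, and there are colorings in $\cF_m(r)$ and $\cF_m(r')$ that share at least $m-2$ members.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $m\ge1$, and $r-P_i$ has degree at most $m-1$ at every rim vertex. In case (i), it is a sum of $m-1$ matchings by Theorem \ref{thm:bipartite}(i), and we add either $P_i$ or $P_{1-i}$.

In case (ii), choose a spoke $s=hv$ of positive weight. All degrees of $r-P_i-s$ are at most $m-1$, and its degree at $v$ is at most $m-2$. Hence $m\ge2$, and $r-P_i-s$ is a sum of $m-1$ matchings, one of which, say $Q$, misses $v$. For $j=0,1$, the weight $P_j+s+Q$ has bipartite support and all degrees at most two. So it is a sum of two matchings. Together with the other $m-2$ matchings, these give the required colorings.
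\end{proof}

If $v$ and $v'$ are rim vertices, one in $X$ and the other in $Y$, then deleting them from the rim leaves a disjoint union of paths with an even number of vertices each. Hence there is a unique matching of $W$ that contains the spoke $hv$ and misses only $v'$. We denote it by $M(v,v')$. Every matching with $n$ edges that contains a spoke has this form, since its $n-1$ rim edges cover equally many vertices of $X$ and of $Y$.

We can now describe the fibers.

\begin{theorem}\label{thm:fibers}
Let $\cF_k(w)$ be a non-empty fiber of $W_{2n+1}$.
\begin{enumerate}[(i)]
\item If $|w|<kn$ or $\deg_w(h)<k$, then $\cF_k(w)$ is $3$-connected.
\item If $|w|=kn$ and $\deg_w(h)=k$, then $\cF_k(w)$ is $4$-connected. Moreover, two of its colorings are $3$-equivalent if and only if they have the same splitting.
\end{enumerate}
\end{theorem}

\begin{proof}
If $|w|<kn$, the result follows from Lemma \ref{lem:same} and Propositions \ref{prop:shifts}(ii) and \ref{prop:arc}.

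Let $|w|=kn$, and take two splittings $(f,g)$ and $(f-P_0+P_1,\,g-P_1+P_0)$. Then $P_0\le f$ and $P_1\le g$. We apply Lemma \ref{lem:rim} to $f$ with $m=a$, and to $g$ with $m=b$. This gives colorings with these two splittings that differ in at most four members. If $\deg_w(h)<k$, then $\deg_g(h)=a'<b$, and they differ in at most three members. By Lemma \ref{lem:same} and Proposition \ref{prop:shifts}(i), we obtain (i) and the first assertion of (ii).

It remains to show that, in case (ii), a $3$-move preserves the splitting. Every member of every coloring in this fiber has $n$ edges and contains a spoke, so it is of the form $M(v,v')$. Say that its \emph{type} is the side, $X$ or $Y$, containing $v$. Consider a move on $\ell\le3$ members with sum $w_0$. The number of these members of each type can be read from the spokes of $w_0$, so the move does not change it. One type, say $X$, occurs at most once. If it does not occur, then $f$ is unchanged. If it occurs once, as $M(v,v')$, then $hv$ is the only $X$-spoke in $w_0$, and $v'$ is the only vertex of $Y$ with $\deg_{w_0}(v')<\ell$. So this member is determined by $w_0$, and again $f$ is unchanged. If the type occurring at most once is $Y$, the same argument applies to $g$.
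\end{proof}

\section{Generators of the toric ideals of wheels}\label{sec:generators}

We first construct the quartics. Let $K$ be a matching of the rim with $n-2$ edges. It misses four rim vertices. Between two consecutive ones there is an even number of vertices, so they alternate between $X$ and $Y$. We name them $x_1,y_1,x_2,y_2$ in cyclic order, with $x_i\in X$ and $y_i\in Y$, and we put
\[
K^X=K+hx_1+hx_2,\qquad K^Y=K+hy_1+hy_2 .
\]
For $x\in X$ and $y\in Y$, both $M(x,y)$ and $M(y,x)$ use edges of $P_1$ on the way from $x$ to $y$, and edges of $P_0$ on the way from $y$ to $x$. Therefore
\begin{equation}\label{eq:pairs}
\begin{aligned}
M(x_1,y_1)+M(x_2,y_2)&=P_0+K^X, & M(x_1,y_2)+M(x_2,y_1)&=P_1+K^X,\\
M(y_1,x_1)+M(y_2,x_2)&=P_0+K^Y, & M(y_2,x_1)+M(y_1,x_2)&=P_1+K^Y.
\end{aligned}
\end{equation}
Let $L$ be a second matching of the rim with $n-2$ edges, possibly equal to $K$, and name the vertices it misses $x_1',y_1',x_2',y_2'$ in the same manner. We abbreviate $z_{M(v,v')}$ to $z_{v,v'}$. By \eqref{eq:pairs}, the binomial
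\[
F_{K,L}=z_{x_1,y_1}\,z_{x_2,y_2}\,z_{y_2',x_1'}\,z_{y_1',x_2'}-z_{x_1,y_2}\,z_{x_2,y_1}\,z_{y_1',x_1'}\,z_{y_2',x_2'}
\]
belongs to $I_W$. Its multidegree is $(4,w_{K,L})$, where
\[
w_{K,L}=P_0+P_1+K^X+L^Y.
\]

\begin{example}
For $n=2$, the only choice is $K=L=\emptyset$, and $w_{K,L}$ gives weight one to each edge of $W_5$. Writing $i$ for $v_i$, we get
\[
F_{\emptyset,\emptyset}=z_{\{h1,34\}}z_{\{h3,12\}}z_{\{h4,23\}}z_{\{h2,41\}}-z_{\{h1,23\}}z_{\{h3,41\}}z_{\{h2,34\}}z_{\{h4,12\}}.
\]
\end{example}

\begin{theorem}\label{thm:main}
For every $n\ge2$, we have $\omega(W_{2n+1})=4$. More precisely, in every minimal system of binomial generators of $I_{W_{2n+1}}$, the elements of degree greater than three are, up to scalars, the binomials $F_{K,L}$. Their number is
\[
\left(\frac{n^2(n^2-1)}{12}\right)^2.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:fibers} and Proposition \ref{prop:criterion}, there are no minimal generators of degree greater than four.

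Suppose that there is a minimal generator of multidegree $(4,w)$. Then $\cF_4(w)$ is not $3$-connected. By Theorem \ref{thm:fibers}, we have $|w|=4n$ and $\deg_w(h)=4$, and $w$ has at least two splittings. By Proposition \ref{prop:shifts}(i), there is a splitting $(f,g)$ with $P_0\le f$ and $P_1\le g$. Since $\deg_f(h)=a$ and $\deg_g(h)=b$, Lemma \ref{lem:rim}(ii) gives $a,b\ge2$. Hence $a=b=2$ and $|f|=|g|=2n$.

The weight $f-P_0$ has degree at most one at each rim vertex. It consists of $n$ edges, two of which are $X$-spokes. So $f-P_0=K^X$ for a matching $K$ of the rim with $n-2$ edges. Likewise $g-P_1=L^Y$, and $w=w_{K,L}$.

Conversely, let $w=w_{K,L}$. Then $|w|=4n$ and $\deg_w(h)=4$, so all members of a coloring in $\cF_4(w)$ are of the form $M(v,v')$. The spokes of $w$ end at $x_1,x_2,y_1',y_2'$. The vertices $y_1,y_2,x_1',x_2'$ have degree three, and all other vertices have degree four. Hence a coloring is given by a pairing of $\{x_1,x_2\}$ with $\{y_1,y_2\}$ and a pairing of $\{y_1',y_2'\}$ with $\{x_1',x_2'\}$. By \eqref{eq:pairs}, exactly two of these four choices have sum $w$, namely the two monomials of $F_{K,L}$. They have no common member, so they are not $3$-equivalent. Thus $F_{K,L}$ is a minimal generator, and it spans $I_W$ in its multidegree.

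The above description of the spokes and degrees shows that $w_{K,L}$ determines the vertices missed by $K$ and those missed by $L$. It therefore determines $K$ and $L$, so distinct pairs $(K,L)$ give distinct multidegrees. Finally, a cycle of length $N$ has $\frac{N}{N-j}\binom{N-j}{j}$ matchings with $j$ edges. So each of $K$ and $L$ can be chosen in
\[
\frac{2n}{n+2}\binom{n+2}{4}=\frac{n^2(n^2-1)}{12}\ge1
\]
ways.
\end{proof}

Together with the result of Kuroki and Ohsugi \cite{KO} for rims of odd length, Theorem \ref{thm:main} proves \eqref{eq:conj}. The list of quartics also tells us which spokes are responsible for them.

\begin{corollary}
Let $G$ be a subgraph of $W_{2n+1}$. Then $\omega(G)\le4$, with equality if and only if $G$ contains the whole rim, two $X$-spokes and two $Y$-spokes.
\end{corollary}

\begin{proof}
The fibers of $G$ are the fibers of $W$ whose weight is supported on $G$. So $\omega(G)\le4$, with equality exactly when some $w_{K,L}$ is supported on $G$. The support of $w_{K,L}$ consists of the rim and the spokes at $x_1,x_2,y_1',y_2'$. Any two distinct vertices of $X$ occur as $x_1,x_2$: take $y_i$ to be the successor of $x_i$. In the same way, any two distinct vertices of $Y$ occur as $y_1',y_2'$.
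\end{proof}

The \emph{suspension} $K_1\vee H$ of a graph $H$ is obtained by adding a vertex adjacent to all vertices of $H$. It is proved in \cite{KO} that $\omega(K_1\vee H)=2$ if and only if every component of $H$ is a path or an odd cycle. We can now compute $\omega$ for the other graphs $H$ of maximum degree at most two.

\begin{corollary}
Let $H$ be a graph of maximum degree at most two that contains an even cycle. Then $\omega(K_1\vee H)=4$.
\end{corollary}

\begin{proof}
The lower bound holds because $K_1\vee H$ contains an even wheel. The graph $K_1\vee H$ is obtained by gluing the suspensions of the components of $H$ at one vertex. By Theorem \ref{thm:main} and the result just quoted, each of them has $\omega\le4$. So it suffices to check the following standard fact: if $G=G_1\cup G_2$, where $G_1$ and $G_2$ share only a vertex $h$, then $\omega(G)\le q=\max\{\omega(G_1),\omega(G_2)\}$.

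A $q$-move on the restriction of a coloring to $G_i$ preserves the number of members covering $h$. It lifts to $G$, by putting the new matchings that cover $h$ in the places of the old ones that do. So it is enough to join two colorings $c,c'$ that have the same restrictions to $G_1$ and to $G_2$, as multisets.

Choose a member $M_1+M_2$ of $c'$, with $M_i$ in $G_i$, and choose it to cover $h$ if some member does. If it is not a member of $c$, then $c$ has two members $M_1+N_2$ and $N_1+M_2$. If $M_1$ covers $h$ then $N_2$ does not, and if $M_2$ covers $h$ then $N_1$ does not. If neither does, then no member covers $h$. In all cases $N_1+N_2$ is a matching, and a $2$-move produces the member $M_1+M_2$. We remove it from both colorings and conclude by induction.
\end{proof}

We used that the wheel becomes bipartite when its hub is deleted, but also that each rim vertex has only two neighbors besides the hub. The next example shows that the first property alone is not enough. We include it only to mark the limits of the argument; unbounded degrees for planar graphs are due to \cite{KO}.

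\begin{example}\label{ex:subdivided}
Let $G$ be obtained from $W_{2n+1}$ by subdividing each spoke $hv_i$ with a new vertex $u_i$. Deleting $h$ leaves a bipartite graph. Put $k=2n$, and give weight $k-2$ to the edges $u_iv_i$ and weight one to all other edges.

Every member of a coloring with $k$ colors covers $h$ and all the $v_i$. The member containing $hu_i$ must cover $v_i$ by a rim edge. There are only $k$ rim edges, so each member contains exactly one, and it covers every remaining $v_j$ by $u_jv_j$. Colorings therefore correspond to bijections assigning to each rim vertex an incident rim edge. There are two of these, and the two colorings have no common member. Hence $\omega(G)\ge2n$.
\end{example}

\section{Open problems}\label{sec:problems}

We close with some questions suggested by the preceding sections.

\begin{enumerate}
\item Does $I_{W_{2n+1}}$ have a Gr\"obner basis of degree four?

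\item Which fibers of $W_{2n+1}$ are $2$-connected? In particular, how many minimal generators of degree three does $I_{W_{2n+1}}$ have?

\item Is $\omega$ bounded on the graphs obtained from a cycle by adding two vertices adjacent to all its vertices?

\item Suppose that $G-h$ is bipartite and has $t$ vertices of degree at least three. Is $\omega(G)$ bounded by a linear function of $t$? By Example \ref{ex:subdivided}, no sublinear bound is possible.
\end{enumerate}

\end{document}
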